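\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the inequality between the $1/H$-variations of
fractional Brownian motion along Lebesgue and equidistant partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $c_H$ be the level-crossing constant of standard fractional Brownian
motion and let $Z\sim N(0,1)$. We give a short proof that
$c_H-\E|Z|^{1/H}$ has the sign of $1/2-H$ for every $0<H<1$. This was
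conjectured by Das, \L{}ochowski, Matsuda and Perkowski and first proved
by Bednorz and \L{}ochowski. We write the process as a moving average of
white noise. For $H>1/2$, we cut the kernel into two pieces and use the
convexity of truncated variation. For $H<1/2$, we evaluate the process
along a partition chosen by the driving Brownian motion. Each half of the
parameter range is covered by a single estimate, and one concavity
property compares both estimates with the Gaussian moment. No Gaussian
comparison principle is needed.
\end{abstract}

\section{Introduction and statement}
The $1/H$-variation of fractional Brownian motion can be computed along
equidistant partitions, or along Lebesgue partitions, which cut time at
the successive visits to a fine grid in space. Both variations grow
linearly in time, and this note compares the two slopes.

Let $B^H$ be fractional Brownian motion (fBm) of index $H\in(0,1)$, with
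$B^H_0=0$ and $\E(B^H_t-B^H_s)^2=|t-s|^{2H}$. The truncated variation of a
path $w$ at level $d>0$ is
\[
 \TV^d(w,[0,L])=\sup_{0=t_0<\cdots<t_n=L}\
 \sum_{i=1}^n\bigl(|w(t_i)-w(t_{i-1})|-d\bigr)_+ .
\]
The slopes along Lebesgue and equidistant partitions are, respectively,
\[
 c_H=\lim_{L\to\infty}\frac1L\,\E\TV^1(B^H,[0,L]),\qquad
 m_H=\E|Z|^{1/H},\quad Z\sim N(0,1).
\]
For the existence of the limit in $(0,\infty)$ and its interpretation by
level crossings, see \cite[Theorem~1.1 and Section~2.1]{DLMP} and the
introduction of \cite{BL}. By self-similarity,
\begin{equation}\label{eq:rate}
 \lim_{L\to\infty}\frac1L\,\E\TV^d(B^H,[0,L])=c_H\,d^{1-1/H},\qquad d>0.
\end{equation}

\begin{theorem}[Bednorz and \L{}ochowski \cite{BL}]\label{thm:main}
The two constants satisfy
\[
 \boxed{c_H>m_H\ \text{ if }0<H<\tfrac12,\qquad
 c_{1/2}=m_{1/2}=1,\qquad
 c_H<m_H\ \text{ if }\tfrac12<H<1.}
\]
\end{theorem}

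We obtain the strict inequalities by placing an elementary function
between the two sides:
\begin{alignat}{2}
 2H\,c_H^{2H}&\le(4/\pi)^{2H-1}<2H\,m_H^{2H}
   &\qquad&(1/2<H<1),\label{eq:upper-chain}\\
 2H\,c_H^{2H}&\ge1>2H\,m_H^{2H}
   &&(0<H<1/2).\label{eq:lower-chain}
\end{alignat}

\subsection{Background and earlier work}
Cont and Perkowski \cite{CP} predicted that $c_H=m_H$. Das, \L{}ochowski,
Matsuda and Perkowski \cite{DLMP} constructed $c_H$ and, on the basis of
simulations, conjectured the strict inequalities instead.

The only earlier proof known to us is that of \cite{BL}. It derives a
Gaussian comparison principle from the submodularity of truncated
variation, and then compares fBm with a Brownian motion with random drift
and with a periodically repeated Brownian bridge. The cyclic crossings of
the bridge are computed by Laplace transforms, the resulting theta series
is estimated, and the bounds are checked against $m_H$ on four separate
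ranges of $H$. These steps are all absent here. We do share two small
ingredients with \cite{BL}: the driftless case of its reflection argument,
which gives \eqref{eq:BM} below, and a standard bound on the trigamma
function. Both are reproved.

The idea of our lower bound comes from Bisewski \cite{Bisewski}, who
bounded the expected supremum of fBm by evaluating it at the time when the
driving Brownian motion is maximal. We use a whole sequence of times in
place of that one time. They correspond to the Brownian $h$-extrema of
Neveu and Pitman \cite{NP}, although we need no result about these.
Reflection in an interval is related to such extrema in \cite{CGH} and to
truncated variation in \cite{Milos}. For the upper bound, we borrow the
classical device of splitting a Riesz kernel into an integrable part and a
bounded part; see \cite[Chapter~V]{Stein}.

\subsection{The coupling mechanism and the plan of the proof}
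Truncated variation is a supremum, over partitions, of convex functionals
of the path. Convexity gives upper bounds, and any particular partition
gives a lower bound. To use these two facts we construct $B^H$ from a
Brownian motion $W$. When $H>1/2$, the process $B^H$ is an average of
time shifts of a multiple of $W$, plus an absolutely continuous path.
When $H\le1/2$, we reflect $W$ in an interval, and start a new cell of the
partition whenever the endpoint to be visited next changes.

Section~\ref{sec:tools} recalls the Brownian facts and proves the two
inequalities for $m_H$ in \eqref{eq:upper-chain} and
\eqref{eq:lower-chain}. Sections~\ref{sec:upper} and~\ref{sec:lower} prove
the two inequalities for $c_H$.

\section{Brownian tools and the Gaussian moment}\label{sec:tools}

\subsection{Two moving averages}
Throughout, $W$ is a two-sided standard Brownian motion and
\begin{equation}\label{eq:constants}
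 \alpha=H-\frac12,\qquad
 A_H=\left(\frac{\sqrt\pi\,H\,4^H}{\Gamma(1-H)\,\Gamma(H+\frac12)}
     \right)^{1/2},\qquad
 D_H=\frac{A_H}{\cos(\pi\alpha/2)}.
\end{equation}
We use two classical constructions of standard fBm, always taking
continuous versions. The first, due to Mandelbrot and Van Ness \cite{MVN},
holds for $0<H<1$:
\begin{equation}\label{eq:one-sided}
 B^H_t=A_H\int_\R\bigl((t-s)_+^\alpha-(-s)_+^\alpha\bigr)\,dW_s,
\end{equation}
where $x_+^\alpha=0$ for $x\le0$. The second is its symmetric counterpart,
for $1/2<H<1$:
\begin{equation}\label{eq:symmetric}
 B^H_t=\int_\R\left(\int_0^tk(r-s)\,dr\right)dW_s,\qquad
 k(s)=\frac{\alpha D_H}2\,|s|^{\alpha-1}.
\end{equation}
Both normalizations are given in \cite[Lemma~4.1]{ST} and reproduced in
\cite[Section~2.1]{Bisewski}. In the latter, $A_H^{-2}$ appears as
$\Gamma(H+\frac12)\Gamma(2-2H)/(2H\,\Gamma(\frac32-H))$, which agrees with
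\eqref{eq:constants} by the duplication formula.

\subsection{Reflection in an interval}\label{sec:reflection}
Let $(X_t)_{t\in\R}$ be stationary reflected Brownian motion in
$[-\frac12,\frac12]$, with natural filtration $(\F_t)$. Each $X_t$ is
uniformly distributed, and
\[
 dX_t=dW_t-dK^+_t+dK^-_t,\qquad W_0=K_0^\pm=0,
\]
where $K^\pm$ is continuous, nondecreasing, and grows only when
$X=\pm\frac12$. The increments of the Brownian motion $W$ before time $t$
are $\F_t$-measurable, and those after time $t$ are independent of $\F_t$.

By It\^o's formula,
$X_L^2-X_0^2=2\int_0^LX_t\,dW_t+L-K_L^+-K_L^-$, so $\E(K_L^++K_L^-)=L$.
Every increment of $W$ differs by at most $1$ from the corresponding
increment of $K^+-K^-$. Hence $\TV^1(W,[0,L])\le K_L^++K_L^-$, and
Brownian scaling gives
\begin{equation}\label{eq:BM}
 \E\TV^1(\lambda W,[0,L])\le\lambda^2L,\qquad\lambda,L>0.
\end{equation}

\subsection{A concavity property of the Gaussian moment}
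We write $\psi_1(z)=(\log\Gamma)''(z)=\sum_{j\ge0}(z+j)^{-2}$ for the
trigamma function.

\begin{lemma}\label{lem:moment}
We have $2H\,m_H^{2H}<1$ for $0<H<1/2$, and
$2H\,m_H^{2H}>(4/\pi)^{2H-1}$ for $1/2<H<1$.
\end{lemma}
\begin{proof}
For $z>1/2$, a telescoping sum gives
$\psi_1(z)<\sum_{j\ge0}\bigl((z+j)^2-\frac14\bigr)^{-1}=(z-\frac12)^{-1}$.
Thus $M(q)=\log\E|Z|^q=\log\bigl(2^{q/2}\Gamma(\frac{q+1}2)/\sqrt\pi\bigr)$
satisfies $M''(q)=\frac14\psi_1(\frac{q+1}2)<1/(2q)$ for $q>0$. The
function
\[
 \phi(H)=\log\bigl(2H\,m_H^{2H}\bigr)=\log(2H)+2H\,M(1/H)
\]
is therefore strictly concave on $(0,1]$, because
$\phi''(H)=-H^{-2}+2H^{-3}M''(1/H)<0$. Since $\phi(1/2)=0$ and
$\phi(1)=\log(4/\pi)>0$, it lies strictly above the line
$(2H-1)\log(4/\pi)$ on $(1/2,1)$. On $(0,1/2)$ it lies below this line,
and so is negative.
\end{proof}

\section{The upper half: cutting the kernel}\label{sec:upper}
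In this section $1/2<H<1$, and $B^H$ is given by \eqref{eq:symmetric}.

\subsection{An average of Brownian motions and a remainder}
\begin{lemma}\label{lem:split}
For $T>0$, let $g=\min(k,k(T))$ and $f=k-g$. Then
\[
 \boxed{c_H\le\|f\|_{L^1(\R)}^2+\sqrt{2/\pi}\;\|g\|_{L^2(\R)}.}
\]
\end{lemma}
\begin{proof}
Since $0<\alpha<1/2$, the function $g$ is square integrable, while $f$ is
nonnegative, integrable and supported in $[-T,T]$. The stochastic Fubini
theorem gives $B^H_t=Y_t+\int_0^tG_r\,dr$, where
\[
 Y_t=\int_\R f(r)\,(W_{t-r}-W_{-r})\,dr,\qquad
 G_r=\int_\R g(r-s)\,dW_s\sim N(0,\|g\|_2^2).
\]
From $(|x+y|-1)_+\le(|x|-1)_++|y|$ we get
\[
 \E\TV^1(B^H,[0,L])\le\E\TV^1(Y,[0,L])+L\sqrt{2/\pi}\,\|g\|_2 .
\]
Put $\lambda=\|f\|_1$. The path $Y$ is the average, under the probability
density $f/\lambda$, of the paths $t\mapsto\lambda(W_{t-r}-W_{-r})$, each
of which has the law of $\lambda W$. As $\TV^1$ is convex in the path,
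\eqref{eq:BM} yields $\E\TV^1(Y,[0,L])\le\lambda^2L$. Divide by $L$ and
let $L\to\infty$.
\end{proof}

\subsection{One bound for \texorpdfstring{$1/2<H<1$}{1/2 < H < 1}}
Direct integration gives
\[
 \|f\|_1=D_H(1-\alpha)T^\alpha,\qquad
 \|g\|_2^2=\alpha^2D_H^2\,\frac{1-\alpha}{1-2\alpha}\,T^{2\alpha-1}.
\]
Lemma~\ref{lem:split} thus reads
\[
 c_H\le aT^{2H-1}+bT^{H-1},\qquad
 a=D_H^2(1-\alpha)^2,\quad
 b=\alpha D_H\sqrt{\frac{1-\alpha}{\pi(1-H)}}.
\]
Choose $T$ so that $\frac H{1-H}\,aT^{2H-1}=\frac H{2H-1}\,bT^{H-1}$, and
call this common value $U$. Then $aT^{2H-1}+bT^{H-1}=U$, and the powers of
$T$ cancel in $U^{2H}=U^{2-2H}\,U^{4H-2}$:
\[
 c_H^{2H}\le
 \left(\frac{Ha}{1-H}\right)^{2-2H}\left(\frac{Hb}{2\alpha}\right)^{4H-2}
 =\frac{D_H^2\,H^{2H}(1-\alpha)^{3-2H}}{(1-H)\,(4\pi)^{2H-1}}.
\]
Substituting \eqref{eq:constants}, we obtain
$\log(2H\,c_H^{2H})\le\Phi(H)$, where
\[
 \Phi(H)=\log\frac{2\sqrt\pi\;4^H\,H^{2H+2}\,(\frac32-H)^{3-2H}}
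 {(4\pi)^{2H-1}\cos^2(\pi\alpha/2)\,\Gamma(2-H)\,\Gamma(H+\frac12)}.
\]
This function has the same endpoint values as $\phi$, namely
$\Phi(1/2)=0$ and $\Phi(1)=\log(4/\pi)$, but it is convex on $[1/2,1]$.
Indeed,
\[
 \Phi''(H)=-\frac{2(1-H)}{H^2}+\frac4{3-2H}
 +\frac{\pi^2}{2\cos^2(\pi\alpha/2)}
 -\Bigl[\psi_1(2-H)+\psi_1\bigl(H+\tfrac12\bigr)\Bigr].
\]
The first three terms are at least $-4$, $2$ and $\pi^2/2$, respectively.
The bracket is convex in $H$, so it is at most its common value at the two
endpoints, $\psi_1(1)+\psi_1(3/2)=\pi^2/6+\pi^2/2-4$. Hence
$\Phi''\ge2-\pi^2/6>0$. So $\Phi$ lies below its chord, and
\begin{equation}\label{eq:upper}
 2H\,c_H^{2H}\le(4/\pi)^{2H-1},\qquad 1/2<H<1.
\end{equation}

\section{The lower half: a Brownian partition}\label{sec:lower}
In this section $0<H\le1/2$, so that $-1/2<\alpha\le0$. Take $X$ and $W$
from Section~\ref{sec:reflection}, and build $B^H$ from this $W$ by
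\eqref{eq:one-sided}. Let $\tau$ be the exit time from
$(-\frac12,\frac12)$ of a Brownian motion whose starting point is uniform
in that interval.

\subsection{A covariance formula and the partition}
\begin{lemma}\label{lem:cov}
For $h\in L^2(0,\infty)$ and $t\in\R$,
\[
 \E\left[X_t\int_{-\infty}^th(t-s)\,dW_s\right]=\E\int_0^\tau h(r)\,dr.
\]
\end{lemma}
\begin{proof}
By stationarity we may take $t=0$. Let $p(r,x)$ be the probability that
Brownian motion started at $x$ stays in $(-\frac12,\frac12)$ up to time
$r$. For $r>0$ and $|x|\le\frac12$, this function is smooth, is even in
$x$, vanishes at $x=\pm\frac12$, and solves
$\partial_rp=\frac12\partial_x^2p$. Since $\partial_xp(r,0)=0$, the
function $u(r,x)=\int_0^xp(r,y)\,dy$ solves the same equation. Apply
It\^o's formula to $u(-s,X_s)$. The $ds$ terms cancel, and the $dK^\pm$
terms vanish because $\partial_xu=p$ is zero on the boundary. Thus
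\[
 u(\delta,X_{-\delta})-u(T,X_{-T})=\int_{-T}^{-\delta}p(-s,X_s)\,dW_s,
 \qquad0<\delta<T.
\]
Uniformly in $x$, we have $u(\delta,x)\to x$ as $\delta\downarrow0$ and
$u(T,x)\to0$ as $T\to\infty$. Therefore
$X_0=\int_{-\infty}^0p(-s,X_s)\,dW_s$ in $L^2$. Since $X_{-r}$ is uniform,
$\E\,p(r,X_{-r})=\PP(\tau>r)$. By the It\^o isometry, the required
covariance equals
$\int_0^\infty h(r)\,\PP(\tau>r)\,dr=\E\int_0^\tau h(r)\,dr$.
\end{proof}

\begin{lemma}\label{lem:partition}
For $0<H\le1/2$,
\[
 \boxed{c_H^H\ge A_H\,\E\tau^\alpha.}
\]
\end{lemma}
\begin{proof}
Let $S_t=\inf\{s\ge t:|X_s|=\frac12\}$, and let
$\sigma_t=2X_{S_t}\in\{-1,1\}$ be the sign of the endpoint visited next.
On $[t,S_t]$ the process $X$ is bounded and has the increments of $W$, so
optional stopping gives $\E[\sigma_t\mid\F_t]=2X_t$.

Fix $\eps>0$. The increment $B^H_t-B^H_{t-\eps}$ is $\F_t$-measurable: it
is the Wiener integral in Lemma~\ref{lem:cov} with
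$h(r)=A_H\bigl(r^\alpha-(r-\eps)_+^\alpha\bigr)$. Since $\alpha\le0$,
\begin{equation}\label{eq:gain}
 \E\bigl[\sigma_t(B^H_t-B^H_{t-\eps})\bigr]
 =2A_H\,\E\int_{(\tau-\eps)_+}^\tau r^\alpha\,dr
 \ge2\eps A_H\,\E[\tau^\alpha;\tau>\eps].
\end{equation}

Let $L=n\eps$, and let $N_L$ be the number of maximal runs of equal signs
in $\sigma_\eps,\sigma_{2\eps},\dots,\sigma_{n\eps}$. The sum below
telescopes within each run, and $\pm x\le(|x|-d)_++d$. Hence, for every
$d>0$,
\begin{equation}\label{eq:runs}
 \sum_{j=1}^n\sigma_{j\eps}\bigl(B^H_{j\eps}-B^H_{(j-1)\eps}\bigr)
 \le\TV^d(B^H,[0,L])+d\,N_L.
\end{equation}
If $\sigma_{j\eps}\ne\sigma_{(j+1)\eps}$, then $X$ visits the endpoint
$\sigma_{j\eps}/2$ during $[j\eps,(j+1)\eps)$. These $N_L-1$ visits
alternate between the endpoints, so $X$ traverses the interval at least
$N_L-2$ times during $[0,L]$. The successive passage times from one
endpoint to the other are independent, and each is distributed as the
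hitting time of $1$ by $|W|$, which has mean $1$. The elementary renewal
theorem gives $\limsup_{n\to\infty}\E N_L/L\le1$.

Take expectations in \eqref{eq:runs}, divide by $L$, and use
\eqref{eq:gain} and \eqref{eq:rate}. Letting first $n\to\infty$ and then
$\eps\downarrow0$, we find
\[
 2A_H\,\E\tau^\alpha\le c_H\,d^{1-1/H}+d.
\]
For $d=c_H^H$ the right side equals $2c_H^H$.
\end{proof}

\subsection{One bound for \texorpdfstring{$0<H\le1/2$}{0 < H <= 1/2}}
Let $R=\max_{[0,1]}W-\min_{[0,1]}W$, and let $\xi$ be uniform on $(0,1)$
and independent of $R$. A path of range $\rho$ stays inside
$(-\frac12,\frac12)$ for a set of starting points of length $(1-\rho)_+$.
By scaling,
\[
 \PP(\tau>t)=\E(1-\sqrt t\,R)_+=\PP(\xi>\sqrt t\,R),
\]
so $\tau$ has the law of $\xi^2R^{-2}$. From
$\E\tau=\int_{-1/2}^{1/2}(\frac14-x^2)\,dx=\frac16$ and $\E\xi^2=\frac13$
we get $\E R^{-2}=\frac12$. Jensen's inequality for the convex function
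$x\mapsto x^\alpha$ now gives
\[
 \E\tau^\alpha=\E\xi^{2\alpha}\;\E\bigl[(R^{-2})^\alpha\bigr]
 \ge\frac{2^{-\alpha}}{2H}.
\]
Together with Lemma~\ref{lem:partition} and \eqref{eq:constants}, this
yields
\begin{equation}\label{eq:lower}
 2H\,c_H^{2H}\ge\frac{A_H^2}{H\,4^H}
 =\frac{\sqrt\pi}{\Gamma(1-H)\,\Gamma(H+\frac12)}\ge1,
 \qquad0<H\le1/2.
\end{equation}
The last inequality holds because the denominator is log-convex in $H$ and
equals $\sqrt\pi$ at both $H=0$ and $H=1/2$.

\section{Conclusion and scope}
Lemma~\ref{lem:moment}, \eqref{eq:upper} and \eqref{eq:lower} give
\eqref{eq:upper-chain} and \eqref{eq:lower-chain}, and hence both strict
inequalities. At $H=1/2$, we have $c_{1/2}\le1$ by \eqref{eq:BM} and
$c_{1/2}\ge1$ by \eqref{eq:lower}, while $m_{1/2}=\E Z^2=1$.
Theorem~\ref{thm:main} follows.\qed

\medskip
The argument relies on the moving-average structure of fBm. It does not
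recover the comparison principle of \cite{BL}, which applies to arbitrary
continuous centered Gaussian processes, and it does not determine the
value of $c_H$ for $H\ne1/2$.

\begin{thebibliography}{99}
\bibitem{BL} W.~M. Bednorz and R.~M. \L{}ochowski,
\emph{Proof of the conjecture about inequality of $1/H$-variations of
fractional Brownian motion along the equidistant and the Lebesgue
partitions}, arXiv preprint, October 2026.

\bibitem{Bisewski} K. Bisewski,
\emph{Lower bound for the expected supremum of fractional Brownian motion
using coupling}, arXiv:2201.00706.

\bibitem{CGH} O. Collin, G. Giacomin and Y. Hu,
\emph{Infinite disorder renormalization fixed point for the continuum
random field Ising chain}, arXiv:2305.12413.

\bibitem{CP} R. Cont and N. Perkowski,
\emph{Pathwise integration and change of variable formulas for continuous
paths with arbitrary regularity},
Trans. Amer. Math. Soc. Ser.~B \textbf{6} (2019), 161--186.

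\bibitem{DLMP} P. Das, R. \L{}ochowski, T. Matsuda and N. Perkowski,
\emph{Level crossings of fractional Brownian motion}, arXiv:2308.08274.

\bibitem{MVN} B.~B. Mandelbrot and J.~W. Van Ness,
\emph{Fractional Brownian motions, fractional noises and applications},
SIAM Rev. \textbf{10} (1968), 422--437.

\bibitem{Milos} P. Mi\l{}o\'s,
\emph{Exact representation of truncated variation of Brownian motion},
arXiv:1311.2415.

\bibitem{NP} J. Neveu and J. Pitman,
\emph{Renewal property of the extrema and tree property of the excursion
of a one-dimensional Brownian motion},
S\'eminaire de Probabilit\'es XXIII, Lecture Notes in Math. 1372,
Springer, 1989, 239--247.

\bibitem{Stein} E.~M. Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, 1970.

\bibitem{ST} S.~A. Stoev and M.~S. Taqqu,
\emph{How rich is the class of multifractional Brownian motions?},
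Stochastic Process. Appl. \textbf{116} (2006), 200--221.
\end{thebibliography}
\end{document}
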